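\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,mathrsfs,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ze}{\mathbb Z^2_{\rm even}}
\newcommand{\Var}{\mathbb V\mathrm{ar}}
\newcommand{\Cov}{\mathbb C\mathrm{ov}}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\sB}{\mathsf B}
\newcommand{\sU}{\mathsf U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm e}
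\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\reg}{{\rm reg}}
\newcommand{\sing}{{\rm sing}}

\title[The initial value problem for the SHF]{The initial value problem for the Stochastic Heat Flow\\ and 2D Directed Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 82B44; Secondary: 60H15, 60G57, 60K35.}
\keywords{Directed Polymer in Random Environment, Gaussian Multiplicative Chaos, Polar Sets, Size Bias, Stochastic Heat Flow}

\begin{document}

\begin{abstract}
We determine the finite measures from which the Critical 2D Stochastic Heat Flow can be started. Every such measure splits into a regular part, which generates a solution, and a singular part, which is destroyed instantly. An exact Brownian test separates the two. The threshold is the gauge $(\log\frac1r)^{-1/2}$, whereas the second moment sees the gauge $(\log\frac1r)^{-1}$: the flow survives from sets of zero logarithmic capacity. Critical directed polymers started from an arbitrary measure converge to the flow started from its regular part. We also show that, for every initial condition, the moments of order $p\in(0,2)$ agree up to constants with those of an explicit Gaussian multiplicative chaos.
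\end{abstract}

\maketitle

\section{Introduction and Main Results}

The Critical 2D Stochastic Heat Flow (SHF), introduced in \cite{CSZ23} and characterized axiomatically in \cite{Tsa24}, gives a meaning to the equation
\[
\partial_t u=\tfrac12\Delta u+\beta\,\xi\,u,\qquad t>0,\ x\in\R^2,
\]
driven by space-time white noise. It is a random measure in the starting and ending points, so it acts on initial data which are functions. Second moment computations \cite{BC98,CSZ19} reach further, to measures of finite logarithmic energy. On the other hand, the solution started from a Dirac mass is zero \cite{CSZ25}. This article locates the exact boundary between the two behaviors.

The collapse of a Dirac mass is by now well understood. For the normalized mass of a shrinking ball, Gu and Tsai \cite{GT26} proved a central limit theorem for the logarithm, and Ganguly and Nam \cite{GN26} obtained concentration under the size-biased law. Berger, Turchi and Zygouras \cite{BTZ26} bounded the fractional moments by a negative power of the second moment, uniformly in all parameters. The sharp power was found by Huang \cite{Hua26}, and Liu and Xie \cite{LX26} obtained all real moments up to constants. For balls, then, the mass collapses exactly when its second moment diverges.

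We show that this principle fails for general initial data, and we find what replaces it. Two ingredients are involved.
\begin{enumerate}
\item A factorization of the partition function over time scales, with an error so small that it can be used simultaneously at all starting points. It reduces the moments of order $p\le2$ to those of a Gaussian multiplicative chaos (GMC).
\item A description of the size-biased law in terms of one Brownian motion, whose clock is the logarithm of the second moment. It yields a necessary and sufficient condition for survival.
\end{enumerate}
As in \cite{BTZ26}, all estimates are proved for directed polymers, uniformly in the parameters, and are then carried over to the SHF.

\subsection{Main results for the SHF: admissible initial data}

We normalize the flow $\sZ^\vt_{s,t}(\mathrm dx,\mathrm dy)$, $\vt\in\R$, so that its mean is the kernel of $P_{t-s}$, where $P_t$ is convolution with the centered Gaussian law of covariance $\frac t2I$. For $\varphi\in L^1(\R^2)$ and $\psi\in C_b(\R^2)$ we write $\sZ^\vt_{s,t}(\varphi,\psi)$ for the integral of $\varphi(x)\psi(y)$. By scaling covariance it suffices to consider $t\le1$. Let $B(x,r)$ be the closed ball and $\cU_r$ the uniform density on $B(0,r)$.

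Let $\mu$ be a finite Borel measure on $\R^2$ and $(\sB_u)_{u\ge0}$ a standard one-dimensional Brownian motion. Set
\[
g_x(u):=\mu\bigl(B(x,\exp(-\e^u))\bigr)\quad(u\ge0),\qquad g_x(u):=\mu(\R^2)\quad(u<0).
\]
We call $x$ \emph{regular} for $\mu$ if
\begin{equation}\label{test}
\sup_{u\ge0}\ \e^{\sB_u+u/2}\,g_x(u)<\infty\qquad\text{almost surely},
\end{equation}
and \emph{singular} otherwise. In the second case the supremum is almost surely infinite, by the zero-one law. Let $\mu_\reg$ and $\mu_\sing$ be the restrictions of $\mu$ to the regular and to the singular points.

\begin{theorem}[The SHF started from a measure]\label{thm:SHF}
Let $\vt\in\R$, let $\mu$ be a finite measure on $\R^2$, and let $\psi\in C_b(\R^2)$.
\begin{enumerate}
\item For every $t\in(0,1]$, the limit
\[
\sZ^\vt_t(\mu,\psi):=\lim_{r\downarrow0}\sZ^\vt_{0,t}(\mu*\cU_r,\psi)
\]
exists in probability. For $\mu_\reg$ the convergence holds in $L^1$, and for $\mu_\sing$ the limit is zero. In particular
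\[
\EE\bigl[\sZ^\vt_t(\mu,\psi)\bigr]=\int P_t\psi\dd\mu_\reg .
\]
\item As $t\downarrow0$, $\sZ^\vt_t(\mu,\psi)$ converges in $L^1$ to $\int\psi\dd\mu_\reg$.
\end{enumerate}
\end{theorem}

Thus $\mu$ is the initial value of its solution if and only if $\mu=\mu_\reg$, and the solution vanishes if and only if $\mu_\reg=0$. The answer does not depend on $\vt$.

The test \eqref{test} is a quenched form of the energy condition. Indeed $\EE[\e^{\sB_u+u/2}]=\e^u$, and $\int_0^\infty \e^ug_x(u)\dd u$ is finite exactly when the logarithmic potential of $\mu$ is finite at $x$. The typical size of $\e^{\sB_u+u/2}$ is only the square root of its mean. More precisely, by the law of the iterated logarithm, $x$ is regular if $-\log g_x(u)$ eventually exceeds $u/2+(1+\eps)\sqrt{2u\log\log u}$ for some $\eps>0$. It is singular if $-\log g_x(u)$ eventually stays below $u/2+(1-\eps)\sqrt{2u\log\log u}$.

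\subsection{Comparison with Gaussian multiplicative chaos}

For $s>0$ define
\begin{equation}\label{kernel}
K^\vt_s(x):=\log\Bigl(1+\frac1{1+|\vt|}\log\Bigl(1+\frac1{s+|x|^2}\Bigr)\Bigr).
\end{equation}
The map $z\mapsto\log(1+c\log(1+1/z))$, $c>0$, is positive on $(0,\infty)$, holomorphic off $(-\infty,0]$, and sends the upper half-plane to the lower one. It is therefore a Stieltjes function, and $K^\vt_s$ is positive definite by Schoenberg's theorem \cite{SSV12}. Let $Y^\vt_s$ be the centered stationary Gaussian field with this covariance, and set
\[
G^\vt_s(\mu):=\int\e^{Y^\vt_s(x)-\frac12K^\vt_s(0)}\mu(\mathrm dx).
\]

\begin{theorem}[Moments from an arbitrary initial measure]\label{thm:GMC-SHF}
Let $p\in(0,2)$ and $\vt_0\in\R$. There is $C$ such that for all $\vt\le\vt_0$, all $s\in(0,1)$ and all finite measures $\mu$,
\[
C^{-1}\,\EE\bigl[G^\vt_s(\mu)^p\bigr]\le\EE\bigl[\sZ^\vt_{s,1}(\mu P_s,1)^p\bigr]\le C\,\EE\bigl[G^\vt_s(\mu)^p\bigr].
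\]
\end{theorem}

For $\mu=\delta_0$ this is the relation $\EE[Z^p]\asymp\EE[Z^2]^{p(p-1)/2}$, whose exponent is predicted in \cite[Conj.~1.3]{BTZ26} and which is proved for balls and fixed $\vt$ in \cite{LX26}. For general $\mu$, the fractional moments are determined by the whole two-point function and not by the second moment alone. The constants cannot be dropped without further thought, since the SHF is not itself a GMC \cite{CSZ23b}.

Our results do not cover $\vt\to+\infty$, negative moments, or moments of order larger than two.

\subsection{Main results for directed polymers}

Let $(\omega(n,x))_{n\ge1,x\in\Z^2}$ be i.i.d., centered, of variance one, with $\lambda(\beta):=\log\EE[\e^{\beta\omega}]$ finite on $[-3,3]$. Let $S$ be the simple random walk on $\Z^2$, with kernel $q_n$ and expectation $\mathbf E_x$ when $S_0=x$. For integers $0\le a\le b$, a summable $f\ge0$ on $\Ze$ and a bounded $\psi$, put
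\[
Z_{a,b}(f,\psi):=\sum_xf(x)\,\mathbf E_x\Bigl[\exp\Bigl(\sum_{n=a+1}^b\bigl(\beta\omega(n,S_n)-\lambda(\beta)\bigr)\Bigr)\psi(S_b)\Bigr],\qquad Z_{a,b}(f):=Z_{a,b}(f,1).
\]
The walk always starts at time $0$, and it feels the disorder during $(a,b]$ only. Following \cite{BCT25,BTZ26}, we measure the disorder strength by
\[
\vt(N,\beta):=\pi\sum_{n=1}^Nq_{2n}(0)-\frac{\pi}{\sigma^2},\qquad\sigma^2:=\e^{\lambda(2\beta)-2\lambda(\beta)}-1 .
\]
The critical window is the regime $\vt(N,\beta_N)\to\vt\in\R$.

Let $[t]$ be the largest even integer not exceeding $t$. For $x\in\R^2$ let $x_N$ be the point of $\Ze$ closest to $\sqrt N x$, ties being broken by a fixed rule. Let $\mu_N$ be the image of $\mu$ under $x\mapsto x_N$, and set
\[
Z^N_{s,t}(\mu,\psi):=Z_{[sN],[tN]}\bigl(\mu_N,\psi(\cdot/\sqrt N)\bigr)\qquad\text{with }\beta=\beta_N.
\]
We use the convergence theorem of \cite{CSZ23} in the following form. In the critical window,
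\begin{equation}\label{CSZ}
Z^N_{s,t}(\mu,\psi)\xrightarrow[N\to\infty]{(d)}M_{s,t}(\mu,\psi):=\sZ^\vt_{s,t}(\mu P_s,\psi),
\end{equation}
jointly for finitely many $(s,t,\mu,\psi)$, provided that $s>0$ or that $\mu$ has a bounded density. The theorem is stated in \cite{CSZ23} for compactly supported test functions; \eqref{CSZ} follows by the local limit theorem and first moment bounds. Our next result removes the proviso.

\begin{theorem}[Polymers started from a measure]\label{thm:conv}
In the critical window, for every finite measure $\mu$, every $t\in(0,1]$ and every $\psi\in C_b(\R^2)$,
\[
Z^N_{0,t}(\mu,\psi)\xrightarrow[N\to\infty]{(d)}\sZ^\vt_t(\mu_\reg,\psi).
\]
\end{theorem}

The two remaining theorems allow the initial distribution to depend on $N$ in an arbitrary way. Fix $\vt_0\in\R$, and call $(N,\beta)$ \emph{admissible} if $N\ge1$, $\beta\in(0,1)$ and $\vt(N,\beta)\le\vt_0$. This includes the subcritical, quasi-critical and critical regimes.

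\begin{theorem}[Uniform moment comparison]\label{thm:GMC}
Let $p\in(0,2]$. There is $C$ such that for all admissible $(N,\beta)$, all $0\le a\le N$ and all $f$,
\[
C^{-1}\,\EE[G^p]\le\EE\bigl[Z_{a,N}(f)^p\bigr]\le C\,\EE[G^p],\qquad G:=G^{\vt(N,\beta)}_{(a+1)/N}\Bigl(\sum_xf(x)\,\delta_{x/\sqrt N}\Bigr).
\]
\end{theorem}

Define the clock $v$ and the associated radius $r$ by
\[
v(n):=\log\EE\bigl[Z_{n,N}(\delta_0)^2\bigr]\quad(0\le n\le N),\qquad r(u):=\max\{\sqrt n:\ v(n)\ge u\}\quad(0\le u\le v(0)).
\]
The clock is strictly decreasing and $v(N)=0$. For a probability $f$ on $\Ze$, take $X$ with law $f$, independent of $\sB$, and put
\[
\cM(f):=\sup_{0\le u\le v(0)}\e^{\sB_u+u/2}f\bigl(B(X,r(u))\bigr).
\]

\begin{theorem}[Survival criterion]\label{thm:criterion}
Take any sequence of admissible pairs $(N,\beta)$ and of probabilities $f$, and let $p\in(0,1)$. Along this sequence:
\begin{enumerate}
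\item $Z_{0,N}(f)$ is uniformly integrable if and only if $\cM(f)$ is tight;
\item $\EE[Z_{0,N}(f)^p]\to0$ if and only if $\cM(f)\to\infty$ in probability.
\end{enumerate}
\end{theorem}

For example, in the critical window let $f$ be uniform on $J$ points at mutual distances larger than $\sqrt N$. The second moment is bounded only if $J\gtrsim\log N$. Uniform integrability holds as soon as $J\ge(\log N)^{1/2+\eps}$, and the partition function vanishes if $J\le(\log N)^{1/2-\eps}$.

\subsection{Logarithmic dimension and polar sets}

It is suggested in \cite[Sec.~1.4]{BTZ26} that the multifractality of the SHF resides in logarithmic corrections. Its effect on thin sets is described by the gauges $\phi_\alpha(r):=(\log\frac1r)^{-\alpha}$ and the corresponding Hausdorff measures $\mathcal H^{\phi_\alpha}$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item If $\mathcal H^{\phi_{1/2}}$ is $\sigma$-finite on a Borel set $E$, then $\mu_\reg=0$ for every $\mu$ carried by $E$. If $E$ is compact and $\mathcal H^{\phi_\alpha}(E)>0$ for some $\alpha>1/2$, then $E$ carries a nonzero measure with $\mu=\mu_\reg$.
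\item Suppose that $\mu\neq0$ and $\mu(B(x,r))\asymp\phi_\alpha(r)$ for $x$ in its support and $r\le1/2$. Then $\mu=\mu_\reg$ if $\alpha>1/2$, and $\mu_\reg=0$ otherwise. For $\alpha>1/2$ and $p\in(1,2)$, the moment $\EE[\sZ^\vt_1(\mu,1)^p]$ is finite if $p<2\alpha$ and infinite if $p>2\alpha$.
\end{enumerate}
\end{corollary}

Measures as in (2) exist for every $\alpha>0$: take a Cantor set whose $2^k$ intervals of generation $k$ have length $\exp(-2^{k/\alpha})$ for large $k$. For $\alpha\le1$ their support has zero logarithmic capacity \cite{Car67}. Hence, for $\frac12<\alpha\le1$, the SHF started from a set that Brownian motion never hits is nontrivial.

Several ideas below have antecedents. Splitting a measure into a part that survives and a part that is killed goes back to Kahane's theory of multiplicative chaos \cite{Kah85}; see \cite{BJ20,Lac23} for the action of cascades and of critical GMC on singular measures, and \cite{KK24} for a comparison of non-Gaussian with Gaussian chaos. Size-biasing is used as in \cite{KP76,LPP95}, and the truncated second moment as in \cite{Ber17}. Product approximations of the partition function appear in \cite{CD24,CSZ25,GT26,LX26}, doubly exponential time scales in \cite{BTZ26}, and Lindeberg replacements in \cite{CSZ23,Tsa24}.

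\subsection{Overview of the rest of the article}
\begin{itemize}
\item Section~\ref{sec:steps} states five key estimates and deduces all results from them and from Theorem~\ref{thm:GMC}.
\item Section~\ref{sec:GMC} proves Theorem~\ref{thm:GMC}.
\item Section~\ref{sec:bias} proves the three estimates on the size-biased law.
\item Section~\ref{sec:second} proves the two estimates on second moments.
\end{itemize}

\section{Main steps of the proof: factorization and size bias}\label{sec:steps}

\subsection{Key estimates}

Throughout, $(N,\beta)$ is admissible and $0\le a\le N$. Constants, including those implicit in $\lesssim$ and $\asymp$, depend only on $\vt_0$, on the law of $\omega$, and on $p$ when it is present. Starting points lie in $\Ze$. Write
\[
m_n(x):=Z_{n,N}(\delta_x),\qquad m^\psi_n(x):=Z_{n,N}(\delta_x,\psi),\qquad\cG_n:=\sigma\bigl(\omega(j,\cdot):n<j\le N\bigr).
\]
As $n$ decreases, $m_n^\psi(x)$ is a martingale for $(\cG_n)$, and $m_N=1$. We check in Section~\ref{sec:second} that
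\begin{equation}\label{clock}
\e^{v(n)}\asymp1+\frac{\log\frac{N+1}{n+1}}{1+|\vt(N,\beta)|},\qquad0<v(n-1)-v(n)\lesssim\e^{-v(n-1)} .
\end{equation}

\subsubsection*{Step 1: Factorization}
Let $\kappa:=\max(1,\lfloor v(a)^4\rfloor)$ and define scales $N=n_0\ge n_1\ge\dots\ge n_\kappa=a$ by
\[
n_k:=\max\{n:v(n)\ge k^{1/4}\}\quad(0<k<\kappa).
\]
Put $v_k:=v(n_k)$ and $\delta_k:=v_k-v_{k-1}$. By \eqref{clock}, $v_k=k^{1/4}+O(\e^{-k^{1/4}})$ for $k<\kappa$. Hence $\delta_k\lesssim1$ for all $k$, and $\delta_k\asymp k^{-3/4}$ for $k$ beyond a constant. The exponent $1/4$ is chosen so that
\begin{equation}\label{summable}
\sum_k\delta_k^{3/2}\lesssim1,\qquad\sum_k\e^{-\eta v_k}\le C_\eta\quad\text{for all }\eta>0.
\end{equation}
Define
\[
W_k(x):=Z_{n_k,n_{k-1}}(\delta_x),\qquad D_k(x):=m_{n_k}(x)-W_k(x)\,m_{n_{k-1}}(x).
\]
The fields $W_k$ are stationary and independent, with mean one.

\begin{proposition}[Factorization]\label{prop:factor}
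There is a constant $k_*$ such that for $k_*<k\le\kappa$,
\begin{equation}\label{factor}
\EE[D_k(x)^2]\lesssim\e^{-v_k},\qquad\Var[W_k(x)]=\delta_k+O(\delta_k^2),\qquad\EE[(W_k(x)-1)^4]\lesssim\delta_k^2 .
\end{equation}
Moreover, for $k_*\le k_0\le\kappa$ and with an error depending on $k_0$,
\begin{equation}\label{covsum}
\sum_{k_0<k\le\kappa}\Cov[W_k(x),W_k(y)]=v\bigl(N\wedge(a\vee|x-y|^2)\bigr)+O(1).
\end{equation}
\end{proposition}

Note that $D_k$ is exponentially small in $L^2$, although $\EE[m_{n_k}^2]=\e^{v_k}$ is exponentially large.

\begin{proposition}[Two starting points]\label{prop:two}
Let $a\le b\le N$.
\begin{enumerate}
\item If $|x-y|^2\le b$, then $\EE[(m_b(x)-m_b(y))^2]\lesssim1$.
\item Assume $|x-y|^2\le b$ or $b=N$. Let $c:=b\wedge(a\vee|x-y|^2)$ and $\Lambda:=\e^{v(c)-v(b)}$. There is a random variable $\Gamma\ge0$ with $\EE[\Gamma]\lesssim\Lambda$ such that
\[
\EE[m_a(x)m_a(y)\mid\cG_b]\le C\Lambda\,m_b(x)^2+\Gamma .
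\]
\item If $x\ne y$ and $0\le\psi\le1$, then $\Cov[m^\psi_a(x),m^\psi_a(y)\mid\cG_b]$ is nonnegative, and its expectation is at most $Cb/|x-y|^2$.
\end{enumerate}
\end{proposition}

\subsubsection*{Step 2: The size-biased law}
Let $\mathrm d\QQ_x:=m_a(x)\dd\PP$. Errors will be absorbed by the function $h(u):=(1+u)^{1/3}-1$, which satisfies $\int_0^\infty h'(u)^2\dd u<\infty$. For $c\in\R$ and $f\ge0$ set
\[
\cM^c_a(f,x):=\sup_{0\le u\le v(a)}\e^{\sB_u+u/2+ch(u)}f\bigl(B(x,r(u))\bigr).
\]

\begin{proposition}[Upper bound]\label{prop:up}
For every $\eps>0$ there is $T$ such that, for all $x$, all $f\ge0$ and all $L\ge\sum_yf(y)$,
\[
\QQ_x\bigl(Z_{a,N}(f)>TL\bigr)\le\PP\bigl(\cM^2_a(f,x)>L\bigr)+\eps .
\]
\end{proposition}

\begin{proposition}[Lower bound]\label{prop:low}
For every $\eps,L>0$ there is $T$ such that, for all probabilities $f$,
\[
\EE\bigl[Z_{a,N}(f);\,Z_{a,N}(f)\le L\bigr]\le\sum_xf(x)\,\PP\bigl(\cM^{-2}_a(f,x)\le T\bigr)+\eps .
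\]
\end{proposition}

\begin{proposition}[Removing the early disorder]\label{prop:L1}
Let $a=0$, let $f$ be a probability, and let $0\le\psi\le1$, $0\le b\le N$ and $R,\delta>0$. Put $\eta:=\sum_xf(x)\,\QQ_x\bigl(Z_{0,N}(f\ind_{B(x,R)})>\delta\bigr)$. Then
\[
\EE\bigl|Z_{0,N}(f,\psi)-Z_{b,N}(f,\psi)\bigr|\le4\sqrt\eta+\sqrt\delta+C\sqrt b/R .
\]
\end{proposition}

We will repeatedly use that, for $Z\ge0$ with mean one and $p\in(0,1)$,
\begin{equation}\label{trunc}
L^{p-1}\,\EE[Z;Z\le L]\le\EE[Z^p]\le\EE[Z;Z\le L]^p+L^{p-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Write $Z=Z_{0,N}(f)$ and $\cM^c=\cM^c_0(f,X)$. By the Cameron--Martin theorem, the laws of $\sB$ and $\sB+ch$ on $C[0,\infty)$ are equivalent. So tightness of $\cM^c$ along the sequence does not depend on $c$, and neither does divergence in probability. Since $\sum_xf(x)\QQ_x=Z\,\PP$, Propositions~\ref{prop:up} and~\ref{prop:low} give, for $L\ge1$,
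\[
\EE[Z;Z>TL]\le\PP(\cM^2>L)+\eps,\qquad\EE[Z;Z\le L]\le\PP(\cM^{-2}\le T')+\eps,
\]
with $T=T(\eps)$ and $T'=T'(\eps,L)$. The first inequality shows that tightness implies uniform integrability. Passing to complements, the second shows the converse. By \eqref{trunc}, $\EE[Z^p]\to0$ if and only if $\EE[Z;Z\le L]\to0$ for every $L$. The second inequality shows that this holds if $\cM\to\infty$. Passing to complements, the first shows the converse.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:SHF} and~\ref{thm:conv}}

\begin{lemma}\label{lem:robust}
Let $c,c'\in\R$ and $F(u):=\e^{\sB_u+u/2+ch(u)}g_x(u+c')$. If $x$ is regular, then $F(u)\to0$ almost surely. If $x$ is singular, then $\sup_uF(u)=\infty$ almost surely.
\end{lemma}

\begin{proof}
The event $\{\sup F<\infty\}$ is a tail event for the increments of $\sB$. Its probability does not depend on $c$, by the Cameron--Martin theorem. It does not depend on $c'$ either, by stationarity of the increments and because $h$ is Lipschitz. At a regular point, boundedness with $c+1$ in place of $c$ gives $F(u)\to0$.
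\end{proof}

A point which is regular for $\mu$ is regular for $\mu_\reg\le\mu$. By the Besicovitch differentiation theorem \cite{Mat95}, $\mu_\sing(B(x,r))/\mu(B(x,r))\to1$ for $\mu_\sing$-almost every $x$, so almost every such point is singular for $\mu_\sing$. By linearity it is enough to treat $0\le\psi\le1$ and a probability $\mu$ for which almost all points are regular, or almost all points are singular. In this subsection constants may depend on $\vt$. For large $N$ and all $t\le1$, the pair $([tN],\beta_N)$ is admissible with $\vt_0=\vt+1$, as long as $[tN]\ge1$. We apply the key estimates with this time horizon.

\subsubsection{The regular case}
We claim that
\begin{equation}\label{cauchy}
\eps(s):=\limsup_{N\to\infty}\ \sup_{t\le1}\ \sup_{0\le\psi\le1}\EE\bigl|Z^N_{0,t}(\mu,\psi)-Z^N_{s\wedge t,t}(\mu,\psi)\bigr|\xrightarrow[s\downarrow0]{}0 .
\end{equation}
By \eqref{clock}, $\e^{v(n)}\lesssim1+\log\frac{N+1}{n+1}$ uniformly in $t$. Hence $(r(u)+2)/\sqrt N\le\exp(-\e^{u-C})$ for $u\ge C$. Since $|x_N-\sqrt Nx|\le1$, we get
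\[
\mu_N\bigl(B(x_N,r(u))\bigr)\le g_x(u-C)\qquad\text{for all }0\le u\le v(0).
\]
Fix $\eps,\delta,\rho>0$ and take $T$ from Proposition~\ref{prop:up}. Let $\eta$ be as in Proposition~\ref{prop:L1}, with $f=\mu_N$ and $R=\rho\sqrt N$. For large $N$, Proposition~\ref{prop:up} with $L=\delta/T$ gives
\[
\eta\le\eps+\int\PP\Bigl(\sup_{u\ge0}\e^{\sB_u+u/2+2h(u)}\min\bigl\{g_x(u-C),\,\mu(B(x,2\rho))\bigr\}>\frac\delta T\Bigr)\mu(\mathrm dx).
\]
Indeed, when the hypothesis on $L$ fails at $x$, the term $u=0$ makes the probability equal to one. Regular points are not atoms, so by Lemma~\ref{lem:robust} the supremum tends to $0$ almost surely as $\rho\downarrow0$. Thus $\eta\le2\eps$ for small $\rho$, and Proposition~\ref{prop:L1} yields $\eps(s)\le4\sqrt{2\eps}+\sqrt\delta+C\sqrt s/\rho$. This proves \eqref{cauchy}.

Put $M_{t,t}(\mu,\psi):=\int P_t\psi\dd\mu$. By \eqref{CSZ} and Fatou's lemma,
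\begin{equation}\label{cauchy2}
\EE\bigl|M_{s,t}(\mu,\psi)-M_{s',t}(\mu,\psi)\bigr|\le\eps(s)+\eps(s'),\qquad0<s,s'\le t .
\end{equation}
So $M_{s,t}(\mu,\psi)$ has an $L^1$ limit $M_{0+,t}(\mu,\psi)$ as $s\downarrow0$. By \eqref{CSZ} and \eqref{cauchy}, $Z^N_{0,t}(\mu,\psi)$ converges in law to this limit. Taking $s=t$ and $s'\downarrow0$ in \eqref{cauchy2} shows that it tends to $\int\psi\dd\mu$ in $L^1$ as $t\downarrow0$.

It remains to identify $M_{0+,t}$ with the limit of mollifications. A measure with a bounded density $\varphi$ is regular, and the joint convergence in \eqref{CSZ} shows that $M_{0+,t}(\varphi,\psi)=\sZ^\vt_{0,t}(\varphi,\psi)$. Now $\mu*\cU_r$ is a mixture of translates of $\mu$. The SHF is translation invariant and \eqref{cauchy2} is uniform in $\psi$, so \eqref{cauchy2} holds for $\mu*\cU_r$ with the same function $\eps(\cdot)$. Therefore
\[
\EE\bigl|\sZ^\vt_{0,t}(\mu*\cU_r,\psi)-M_{0+,t}(\mu,\psi)\bigr|\le2\eps(s)+\|(\mu*\cU_r)P_s-\mu P_s\|_{L^1}.
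\]
Let $r\downarrow0$ and then $s\downarrow0$.

\subsubsection{The singular case}
Fix $t$, on which constants may now depend, and let $a=[sN]$ with $s$ small. Put $u_s:=\log\log\frac1s-C$. By \eqref{clock}, for large $N$ we have $u_s\le v(a)$ and $r(u)\ge2\sqrt N\exp(-\e^{u+C})$ for $0\le u\le u_s$. Hence, for large $N$,
\[
\cM_a^{-2}(\mu_N,x_N)\ge\sup_{0\le u\le u_s}\e^{\sB_u+u/2-2h(u)}g_x(u+C).
\]
By Lemma~\ref{lem:robust}, the right side diverges almost surely as $s\downarrow0$, for $\mu$-almost every $x$. Proposition~\ref{prop:low} and \eqref{trunc} give
\[
\lim_{s\downarrow0}\limsup_{N\to\infty}\EE\bigl[Z^N_{s,t}(\mu,1)^{1/2}\bigr]=0 .
\]
By the conditional Jensen inequality, $\EE[Z^N_{0,t}(\nu,1)^{1/2}]\le\EE[Z^N_{s,t}(\nu,1)^{1/2}]$ for every measure $\nu$. With $\nu=\mu$ this shows that $Z^N_{0,t}(\mu,1)\to0$ in probability. With $\nu=\mu*\cU_r$, letting $N\to\infty$ and then $r\downarrow0$, it shows that
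\[
\limsup_{r\downarrow0}\EE\bigl[\sZ^\vt_{0,t}(\mu*\cU_r,1)^{1/2}\bigr]\le\EE\bigl[M_{s,t}(\mu,1)^{1/2}\bigr].
\]
The right side tends to $0$ as $s\downarrow0$. Both theorems follow. \qed

\subsection{Proof of Theorem~\ref{thm:GMC-SHF} and Corollary~\ref{cor}}

We recall Kahane's inequality \cite{Kah85}. If two centered Gaussian fields have covariances $K\le K'$ pointwise, then the expectation of a convex function of the total mass of the chaos is larger for $K'$. Adding a constant to a covariance multiplies the chaos by an independent log-normal variable. Consequently,
\begin{equation}\label{kahane}
\text{a bounded change of covariance changes $p$-th moments by a bounded factor.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:GMC-SHF}]
Apply Theorem~\ref{thm:GMC} in the critical window with $a=[sN]$ and $f=\mu_N$. By \eqref{kahane} we may use the field $Y^\vt_s$ for all large $N$. As $N\to\infty$, both random variables converge in law, by \eqref{CSZ} and by continuity of $Y^\vt_s$. They are bounded in $L^2$ for fixed $s$, so their $p$-th moments converge.
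\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) We may assume $\mathcal H^{\phi_{1/2}}(E)<\infty$. The set of $x\in E$ such that $\mu(B(x,r))\le\eps\phi_{1/2}(r)$ for all $r\le r_0$ has measure at most $\eps\mathcal H^{\phi_{1/2}}(E)$. So for $\mu$-almost every $x$ there are $c>0$ and $u_j\to\infty$ with $g_x(u_j)\ge c\e^{-u_j/2}$. As $\limsup_j\sB_{u_j}=\infty$, such a point is singular. For the second claim, Frostman's lemma \cite{Car67} provides a nonzero measure on $E$ with $g_x(u)\lesssim\e^{-\alpha u}$, and then all points are regular.

(2) The first claim is immediate from \eqref{test}. Constants now depend on $\vt$ and $\mu$. We have $\EE[\sZ^\vt_1(\mu,1)^p]=\sup_s\EE[M_{s,1}(\mu,1)^p]$. Here ``$\le$'' is Fatou's lemma. For ``$\ge$'', Jensen's inequality for Lipschitz convex functions passes to the limit thanks to \eqref{cauchy}, and such functions increase to $z^p$. By Theorem~\ref{thm:GMC-SHF}, it remains to decide whether $\EE[G^\vt_s(\mu)^p]$ is bounded.

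Let $A_k(x):=\{y:k\le K^\vt_s(x-y)<k+1\}$ for $k\ge0$. Then $\mu(A_k(x))\lesssim\e^{-\alpha k}$, and the covariance of any two points of $A_k(x)$ is at least $k-C$. Use Gaussian tilting, subadditivity of $z^{p-1}$, and Kahane's comparison with a constant field:
\[
\EE[G^\vt_s(\mu)^p]\lesssim\int\sum_k\e^{(p-1)k}\,\EE\bigl[G^\vt_s(\mu|_{A_k(x)})^{p-1}\bigr]\mu(\mathrm dx)\lesssim\sum_k\e^{(p-1)k\,(1-\alpha+\frac{p-2}2)} .
\]
The series converges if $p<2\alpha$.

Conversely, let $\ell:=\log\frac1s$. There are at least $c\ell^\alpha$ disjoint balls of radius $\sqrt s$, each of mass at least $c\ell^{-\alpha}$. Within each ball the covariance is $\log\ell+O(1)$. By superadditivity of $z^p$ and \eqref{kahane}, $\EE[G^\vt_s(\mu)^p]\gtrsim\ell^{\alpha-\alpha p+p(p-1)/2}$. This diverges if $p>2\alpha$.
\end{proof}

\section{Proof of the moment comparison}\label{sec:GMC}

We prove Theorem~\ref{thm:GMC}. We may assume that $f$ is a finitely supported probability. Let $k_0\ge k_*$ be a constant, chosen below in terms of $p$. If $\kappa\le k_0$, then $Z_{a,N}(f)$ and $G$ have mean one and bounded second moments. Both $p$-th moments are then of order one, by H\"older's inequality. So assume $\kappa>k_0$.

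For $k_0\le k\le\kappa$ put
\[
\nu_k(x):=f(x)\prod_{k<j\le\kappa}W_j(x),\qquad\Sigma_k:=\sum_x\nu_k(x),\qquad T_k:=\sum_x\nu_k(x)\,m_{n_k}(x).
\]
Then $T_\kappa=Z_{a,N}(f)$, the weights $\nu_k$ are independent of $\cG_{n_k}$, and
\[
T_k-T_{k-1}=\sum_x\nu_k(x)D_k(x).
\]
For a stationary field $A\ge0$ with mean one, independent of $\nu_k$, Jensen's inequality shows that
\begin{equation}\label{between}
\EE\Bigl[\Bigl(\sum_x\nu_k(x)A(x)\Bigr)^p\Bigr]\ \text{ lies between }\ \EE[\Sigma_k^p]\ \text{ and }\ \EE[A(0)^p]\,\EE[\Sigma_k^p].
\end{equation}

\subsection{Replacing the factors by Gaussian ones}

We first show that, for every $p\in(0,2]$,
\begin{equation}\label{lind}
\EE[T_{k_0}^p]\asymp\EE[G^p].
\end{equation}
By \eqref{between} with $A=m_{n_{k_0}}$, we have $\EE[T_{k_0}^p]\asymp\EE[\Sigma_{k_0}^p]$. Let $Y_k$ be independent centered Gaussian fields with covariances $C_k(x,y):=\Cov[W_k(x),W_k(y)]$, and put $\widehat W_k(x):=\e^{Y_k(x)-C_k(x,x)/2}$. For $t\ge-1$,
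\[
(1+t)^p=1+pt+\tfrac{p(p-1)}2t^2+O(|t|^3).
\]
For any probability $\nu$, Minkowski's inequality and \eqref{factor} give $\EE|\sum_x\nu(x)(W_k(x)-1)|^3\lesssim\delta_k^{3/2}$. Therefore
\[
\EE\Bigl[\Bigl(\sum_x\nu(x)W_k(x)\Bigr)^p\Bigr]=1+\frac{p(p-1)}2\sum_{x,y}\nu(x)\nu(y)C_k(x,y)+O(\delta_k^{3/2}),
\]
uniformly in $\nu$. The same expansion holds for $\widehat W_k$, whose covariance is $\e^{C_k}-1=C_k+O(\delta_k^2)$.

Replace the fields $W_k$ by $\widehat W_k$ in $\Sigma_{k_0}$ one at a time, conditioning on all other factors. By homogeneity, each replacement multiplies the $p$-th moment by $1+O(\delta_k^{3/2})$. By \eqref{summable}, the total factor is bounded above and below when $k_0$ is large. We arrive at the chaos with covariance $\sum_{k>k_0}C_k$. By \eqref{covsum} and \eqref{clock}, this differs by a bounded amount from the covariance defining $G$. Now \eqref{kahane} gives \eqref{lind}.

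It remains to prove that $\EE[T_\kappa^p]\asymp\EE[T_{k_0}^p]$.

\subsection{The case $1\le p\le2$}

Conditioning on $\nu_k$ and using Minkowski's inequality, \eqref{factor} and \eqref{between},
\[
\|T_k-T_{k-1}\|_p\le\|D_k(0)\|_2\,\|\Sigma_k\|_p\lesssim\e^{-v_k/2}\|T_{k-1}\|_p .
\]
These relative errors are summable, and at most $1/2$ when $k_0$ is large. The claim follows.

\subsection{The case $0<p<1$}

By subadditivity of $z^p$, the conditional Jensen inequality and \eqref{factor},
\[
\bigl|\EE[T_k^p]-\EE[T_{k-1}^p]\bigr|\le\bigl(\EE|D_k(0)|\bigr)^p\,\EE[\Sigma_k^p]\lesssim\e^{-pv_k/2}\,\EE[\Sigma_k^p].
\]
By \eqref{between} with $A=W_km_{n_{k-1}}$, we have $\EE[T_{k-1}^p]\gtrsim\EE[m_{n_{k-1}}(0)^p]\,\EE[\Sigma_k^p]$. So the relative errors are again summable, provided that there is $\eta>0$ with
\begin{equation}\label{apriori}
\EE[m_n(0)^p]\gtrsim\e^{-(p/2-\eta)v(n)}\qquad\text{for all admissible $(N,\beta)$ and all $n$.}
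\end{equation}
The theorem thus holds for every $p$ satisfying \eqref{apriori}.

We obtain \eqref{apriori} by a bootstrap. H\"older's inequality gives $\EE[m_n(0)^p]\ge\e^{-(1-p)v(n)}$, so \eqref{apriori} holds for $p>2/3$. Suppose that it holds for some $p$. The theorem with $f=\delta_0$ then gives $\EE[m_n(0)^p]\asymp\e^{-p(1-p)v(n)/2}$. For $p'<p$, interpolating between the moments of order $p'$ and $1$,
\[
\EE[m_n(0)^{p'}]\ge\EE[m_n(0)^p]^{\frac{1-p'}{1-p}}\gtrsim\e^{-p(1-p')v(n)/2}.
\]
This is \eqref{apriori} for $p'$ as soon as $p(1-p')<p'$, that is $1/p'<1/p+1$. Every $p'\in(0,1)$ is reached after finitely many steps. \qed

\section{The size-biased law}\label{sec:bias}

\subsection{Coupling with a Brownian motion}

Set $v_{\kappa+1}:=v_\kappa$.

\begin{lemma}\label{lem:BM}
For every $\eps>0$ there is $T_0$ with the following property. One can couple $\omega$ of law $\QQ_x$ with $\sB$ so that, with probability at least $1-\eps$,
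\[
\bigl|\log m_{n_k}(x)-\sB_u-u/2\bigr|\le T_0+h(u)\qquad\text{for all }0\le k\le\kappa\text{ and }u\in[v_k,v_{k+1}].
\]
\end{lemma}

\begin{proof}
We drop $x$ from the notation. By \eqref{factor} and \eqref{summable}, we can choose a constant $k_0\ge k_*$ such that $\eta:=\sum_{k>k_0}\EE|D_k|\le\eps/10$. For $k\le k_0$ we have
\[
\QQ(m_{n_k}<1/t)\le1/t,\qquad\QQ(m_{n_k}>t)\le\e^{v_k}/t .
\]
These finitely many indices are therefore covered by taking $T_0$ large, whatever the coupling. Assume $\kappa>k_0$.

Let $\Pi_k:=m_{n_{k_0}}\prod_{k_0<j\le k}W_j$, a $\PP$-martingale. Since
\[
m_{n_k}-\Pi_k=W_k(m_{n_{k-1}}-\Pi_{k-1})+D_k
\]
and $W_k$ is independent of $\cG_{n_{k-1}}$, we get $\EE|m_a-\Pi_\kappa|\le\eta$. This has two consequences. First, $\QQ$ is within total variation distance $\eta$ of $\QQ':=\Pi_\kappa\PP$. Second, let $\tau$ be the first $k\ge k_0$ with $|m_{n_k}-\Pi_k|>m_{n_k}/2$. Then
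\[
\QQ(\tau<\infty)=\EE[m_{n_\tau};\tau<\infty]\le2\,\EE\bigl[|m_{n_\tau}-\Pi_\tau|;\tau<\infty\bigr]\le2\eta .
\]
It is thus enough to approximate the partial sums of $\xi_j:=\log W_j$ under $\QQ'$.

Under $\QQ'$ the $\xi_j$ are independent, and $\xi_j$ is distributed as under $W_j\PP$. For all $w>0$,
\[
w\log w=(w-1)+\tfrac12(w-1)^2+O(|w-1|^3),\qquad w\log^2w=(w-1)^2+O(|w-1|^3),
\]
and $w\log^4w\lesssim(w-1)^4$. By \eqref{factor}, $\xi_j$ has mean $\delta_j/2+O(\delta_j^{3/2})$, variance $\delta_j+O(\delta_j^{3/2})$ and fourth moment $O(\delta_j^2)$.

Skorokhod's embedding represents the centered partial sums as $\sB_{t_k}$. The increments $t_j-t_{j-1}$ are independent, with mean equal to the variance of $\xi_j$ and second moment $O(\delta_j^2)$. By \eqref{summable} and Kolmogorov's maximal inequality, there is a constant $T_1$ such that $\max_k|t_k-v_k|\le T_1$ with probability at least $1-\eps/10$. The means add up to $v_k/2+O(1)$. Finally, for every $T_2$, almost surely
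\[
\sup_{u\ge0}\Bigl(\sup_{t\ge0,\ |t-u|\le T_2}|\sB_t-\sB_u|-h(u)\Bigr)<\infty,
\]
by the Borel--Cantelli lemma. This gives the result for $T_0$ large.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:up}}

Partition $\Ze$ into the shells
\[
A_0:=\{y:|y-x|^2>n_1\},\quad A_k:=\{y:n_{k+1}<|y-x|^2\le n_k\}\ \ (0<k<\kappa),\quad A_\kappa:=\{y:|y-x|^2\le a\}.
\]
For $y\in A_k$, Proposition~\ref{prop:two}(2) applies with $b=n_k$ and $\Lambda\lesssim1$. It gives
\[
\EE_{\QQ_x}[m_a(y)\mid\cG_{n_k}]=\frac{\EE[m_a(x)m_a(y)\mid\cG_{n_k}]}{m_{n_k}(x)}\le Cm_{n_k}(x)+\frac{\Gamma}{m_{n_k}(x)} .
\]
Replacing $\Gamma$ by its conditional expectation, we may take it $\cG_{n_k}$-measurable. The last term then has $\QQ_x$-expectation $\EE[\Gamma]\lesssim1$.

Let $\Phi_k:=\sum_{j\le k}m_{n_j}(x)f(A_j)$, which is $\cG_{n_k}$-measurable and nondecreasing in $k$. For $L'\ge L$,
\begin{align*}
\EE_{\QQ_x}\bigl[Z_{a,N}(f);\Phi_\kappa\le L'\bigr]&\le\sum_k\EE_{\QQ_x}\Bigl[\ind_{\{\Phi_k\le L'\}}\sum_{y\in A_k}f(y)m_a(y)\Bigr]\\
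&\le C\,\EE_{\QQ_x}\Bigl[\sum_k\ind_{\{\Phi_k\le L'\}}m_{n_k}(x)f(A_k)\Bigr]+CL\ \lesssim L' .
\end{align*}
Now use Lemma~\ref{lem:BM} with $\eps/2$. For $k\ge1$ we have $A_k\subset B(x,r(v_k))$. So on the coupling event,
\[
\Phi_\kappa\le L+\e^{T_0}\cM^2_a(f,x)\sum_{k\ge1}\e^{-h(v_k)}\le L+C\e^{T_0}\cM^2_a(f,x).
\]
Take $L':=(1+C\e^{T_0})L$. By Markov's inequality,
\[
\QQ_x(Z_{a,N}(f)>TL)\le\PP(\cM^2_a(f,x)>L)+\eps/2+CL'/(TL),
\]
and it remains to choose $T$ large. \qed

\subsection{Proof of Proposition~\ref{prop:low}}

Let $A\ge1$. For $x$ in the support of $f$, put $f_k:=f(B(x,\sqrt{n_k}))$ and
\[
E_k:=\{m_{n_k}(x)f_k>A(1+k)^2\}.
\]
Use Lemma~\ref{lem:BM} with $\eps/2$. For $u\in[v_k,v_{k+1}]$ we have $r(u)\le\sqrt{n_k}$ and $\e^{h(u)}\gtrsim(1+k)^2$. So if $T$ is a large multiple of $A\e^{T_0}$, then on the coupling event $\cM_a^{-2}(f,x)>T$ implies that some $E_k$ occurs.

Let $\bar m_k$ be the $f$-average of $m_{n_k}(y)$ over $y\in B(x,\sqrt{n_k})$, and $\Delta_k:=\bar m_k-m_{n_k}(x)$. Then $Z_{n_k,N}(f)\ge f_k\bar m_k$, and $\EE[\Delta_k^2]\lesssim1$ by Proposition~\ref{prop:two}(1). On $E_k\cap\{\bar m_k<m_{n_k}(x)/2\}$ we have $m_{n_k}(x)>A(1+k)^2$, and therefore
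\[
m_{n_k}(x)\le\frac{4\Delta_k^2}{m_{n_k}(x)}\le\frac{4\Delta_k^2}{A(1+k)^2}.
\]
This event is in $\cG_{n_k}$, so its $\QQ_x$-probability is at most $C/(A(1+k)^2)$.

Let $E:=\{\max_kZ_{n_k,N}(f)>A/2\}$. Summing over $k$ and averaging over $x$, we obtain
\[
\EE[Z_{a,N}(f);E^c]\le\sum_xf(x)\,\PP\bigl(\cM^{-2}_a(f,x)\le T\bigr)+\frac\eps2+\frac CA .
\]
On the other hand, Doob's inequality gives $\EE[Z_{a,N}(f);E,\,Z_{a,N}(f)\le L]\le L\,\PP(E)\le2L/A$. Choose $A$ large. \qed

\subsection{Proof of Proposition~\ref{prop:L1}}

Let $Z:=Z_{0,N}(f,\psi)$ and $Z':=\EE[Z\mid\cG_b]=Z_{b,N}(f,\psi)$. Define
\[
\widetilde Z:=\sum_xf(x)\,m^\psi_0(x)\,\ind_{\{Z_{0,N}(f\ind_{B(x,R)})\le\delta\}},\qquad\widetilde Z':=\EE[\widetilde Z\mid\cG_b].
\]
Since $m_0^\psi\le m_0$, we have $\EE[Z-\widetilde Z]=\EE[Z'-\widetilde Z']\le\eta$. Splitting the second factor of $\widetilde Z^2$ into near and far starting points,
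\[
\widetilde Z^2\le\delta Z+\sum_{|x-y|>R}f(x)f(y)\,m_0^\psi(x)m_0^\psi(y).
\]
By Proposition~\ref{prop:two}(3), $\EE[\widetilde Z^2\mid\cG_b]\le\delta Z'+(Z')^2+\Gamma$ for some $\Gamma\ge0$ with $\EE[\Gamma]\lesssim b/R^2$. Hence
\[
\Var[\widetilde Z\mid\cG_b]\le\delta Z'+2Z'(Z'-\widetilde Z')+\Gamma .
\]
Take square roots and expectations. By the Cauchy--Schwarz inequality and $\EE[Z']\le1$,
\[
\EE|\widetilde Z-\widetilde Z'|\le\sqrt\delta+\sqrt{2\eta}+C\sqrt b/R .
\]
Adding the two truncation errors concludes the proof, since $2\eta+\sqrt{2\eta}\le4\sqrt\eta$. \qed

\section{Second moment estimates}\label{sec:second}

\subsection{Preliminaries}

Let $V_n:=\sigma^2\,\EE[Z_{0,n}(\delta_0)^2]$, which is nondecreasing in $n$. Decomposing over the first collision of two walks,
\begin{equation}\label{first}
\Cov[Z_{a,b}(\delta_x),Z_{a,b}(\delta_y)]=\sum_{n=a+1}^bq_{2n}(x-y)\,V_{b-n}.
\end{equation}
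We use the standard bounds $q_{2n}(0)\asymp1/n$ and $q_{2n}(z)\lesssim1/(n+|z|^2)$, and two results from the literature.

The first is \cite[Lem.~5.1]{BTZ26}. For $n\ge1$ and $\beta\in(0,1)$,
\[
c_1\mathcal V(c_2\e^{\vt(n,\beta)})\le V_n\le c_3\mathcal V(c_4\e^{\vt(n,\beta)}),\qquad\mathcal V(t):=\int_0^\infty\frac{t^s}{\Gamma(s+1)}\dd s .
\]
Here $\mathcal V(t)\sim1/\log\frac1t$ as $t\downarrow0$, and $\vt(n,\beta)=\vt(N,\beta)-\log\frac{N+1}{n+1}+O(1)$. Recalling also $V_0=\sigma^2$, we get for admissible $(N,\beta)$ and $0\le n\le N$ that
\[
V_n\asymp\frac1{\ell(n)},\qquad\ell(n):=1+|\vt(N,\beta)|+\log\frac{N+1}{n+1}.
\]
Insert this in \eqref{first}, keeping only collision times up to $N/2$ for the lower bound. We find
\begin{equation}\label{Vv}
\e^{v(n)}\asymp\frac{\ell(n)}{\ell(N)},\qquad V_n\lesssim\e^{-v(n)}\le1 .
\end{equation}
Since $\e^{v(n-1)}-\e^{v(n)}=q_{2n}(0)V_{N-n}\lesssim1$, this proves \eqref{clock}.

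The second result is the hypercontractive bound \cite[Thm.~1.11]{CSZ25}. We only need the fourth moment and the initial law $q_a$, with $a$ at most the length $L$ of the polymer. This law is exponentially localized on the scale $\sqrt L$ and obeys the local limit bound, as that theorem requires. In this case it reads as follows. There are $\beta_0,L_0,C$ such that $W:=Z_{a,a+L}(\delta_0)$ satisfies
\begin{equation}\label{hyper}
\EE[(W-1)^4]\le C\,\Var[W]^2\quad\text{if}\quad\beta\le\beta_0,\quad L\ge a\vee L_0,\quad\vt(L,\beta)\le0,\quad\Var[W]\le1 .
\end{equation}

We also need a smoothing estimate. If $z_1+z_2$ has the parity of $n\ge0$, and $i\ge1$, then
\begin{equation}\label{smooth}
\sum_y\bigl(q_i(y-z)-q_{i+n}(y)\bigr)^2\lesssim\min\Bigl\{\frac1i,\ \frac{n+|z|^2}{i^2}\Bigr\}.
\end{equation}
Indeed, let $\chi(\zeta):=\frac12(\cos\zeta_1+\cos\zeta_2)$. By Plancherel's identity and parity, the sum is a constant times the integral of $\chi^{2i}\,|\e^{\mathrm i\zeta\cdot z}-\chi^n|^2$ over $\{|\zeta_1|+|\zeta_2|\le\pi\}$. On this set $0\le\chi\le\e^{-c|\zeta|^2}$ and $|\e^{\mathrm i\zeta\cdot z}-\chi^n|^2\lesssim\min\{1,(n+|z|^2)|\zeta|^2\}$.

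\subsection{Decomposition over the last collision}

Fix $0\le a\le b\le N$. For $n\le b$, let $H_n(z)$ be the partition function of a walk started from $z$ at time $n$, which feels the disorder during $(b,N]$ only. Thus $H_0=m_b$. Decomposing over the first collision and summing \eqref{smooth} over $i>b-n$, we get, for $z-x$ of the parity of $n$,
\begin{equation}\label{H}
\EE\bigl[(H_n(z)-m_b(x))^2\bigr]=\sum_{j=b+1}^NV_{N-j}\sum_y\bigl(q_{j-n}(y-z)-q_j(y-x)\bigr)^2\lesssim\log\Bigl(1+\frac{n+|z-x|^2}{b-n+1}\Bigr).
\end{equation}

Expand the weights at times in $(a,b]$ in the centered variables $\e^{\beta\omega(n,z)-\lambda(\beta)}-1$. Let $\zeta_x(n,z)$ be the sum of the terms of $Z_{a,b}(\delta_x)$ whose last point is $(n,z)$. Then
\begin{equation}\label{last}
Z_{a,b}(\delta_x)-1=\sum_{a<n\le b}\sum_z\zeta_x(n,z),\qquad m_a(x)-m_b(x)=\sum_{a<n\le b}\sum_z\zeta_x(n,z)H_n(z).
\end{equation}
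The $\zeta$'s are centered, independent of $\cG_b$, and orthogonal for distinct $(n,z)$. Moreover
\[
w(n,z):=\EE[\zeta_x(n,z)\zeta_y(n,z)]=\sum_{j=a+1}^n\sum_{z'}q_j(z'-x)\,q_j(z'-y)\,\sU(n-j,z-z').
\]
Here $\sU:=\sum_{k\ge0}\sigma^{2k+2}(q^2)^{*k}$ is the space-time renewal function of \cite{CSZ19}, built from $q^2(n,z):=q_n(z)^2$ for $n\ge1$. Write $w(n)$ and $\sU(n)$ for the sums over $z$, so that $\sum_{i\le n}\sU(i)=V_n$. Define
\[
\mathcal R:=\sum_{a<n\le b}\sum_zw(n,z)\bigl(H_n(z)-m_b(x)\bigr)^2 .
\]

\begin{lemma}\label{lem:last}
Let $\Lambda$ be as in Proposition~\ref{prop:two}(2). Then $\sum_nw(n)\lesssim\Lambda$. If $|x-y|^2\le b$, then $\EE[\mathcal R]\lesssim\Lambda$. If $x=y$, then $\EE[\mathcal R]\lesssim\Lambda V_b$.
\end{lemma}

\begin{proof}
Let $Q:=\sum_{j=a+1}^bq_{2j}(x-y)$. Then $Q\lesssim1+\log\frac{b+1}{c+1}$, so $V_bQ\lesssim\ell(c)/\ell(b)\asymp\Lambda$ by \eqref{Vv}. As $w(n)=\sum_jq_{2j}(x-y)\sU(n-j)$, we get $\sum_nw(n)\le V_bQ\lesssim\Lambda$.

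Next we bound $w(n)$ pointwise. Writing $i$ as the sum of the gaps between consecutive collisions,
\[
i\,\sU(i)=\sum_{i_1+l+i_2=i}\sU(i_1)\;l\,q_{2l}(0)\;\sU(i_2)\lesssim V_i^2 .
\]
Since $n=j+(n-j)$ and $jq_{2j}(x-y)\lesssim1$, it follows that
\begin{equation}\label{wn}
n\,w(n)\lesssim V_b+QV_b^2\lesssim\Lambda V_b .
\end{equation}

We claim that $|z-x|^2$ has mean at most $n+|x-y|^2$ under the probability $w(n,\cdot)/w(n)$. Given the collision times, $z-x$ is a sum of independent midpoints of random walk bridges. The first bridge goes from $0$ to $y-x$, and its midpoint has mean $(y-x)/2$. The others go from $0$ to $0$ and have centered midpoints. The steps of a bridge are exchangeable with a fixed sum, hence negatively correlated. So the midpoint of a bridge of length $2l$ has total variance at most $l$, and the claim follows.

By \eqref{H} and Jensen's inequality,
\[
\EE[\mathcal R]\lesssim\sum_{a<n\le b}w(n)\log\Bigl(1+\frac{2n+|x-y|^2}{b-n+1}\Bigr).
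\]
Assume $|x-y|^2\le b$. By \eqref{wn}, the terms with $n>b/2$ contribute at most
\[
\frac{C\Lambda V_b}b\sum_{i=1}^b\log\Bigl(1+\frac{3b}i\Bigr)\lesssim\Lambda V_b .
\]
For $n\le b/2$ the logarithm is bounded, so these terms contribute $O(\Lambda)$. If $x=y$, the logarithm is even $O(n/b)$, and by \eqref{wn} they contribute $O(\Lambda V_b)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:two}}

Part (1) is \eqref{H} with $n=0$. By \eqref{last},
\begin{equation}\label{condcov}
\Cov[m_a(x),m_a(y)\mid\cG_b]=\sum_{n,z}w(n,z)H_n(z)^2\le2m_b(x)^2\sum_nw(n)+2\mathcal R .
\end{equation}
Also $m_b(x)m_b(y)\le2m_b(x)^2+(m_b(x)-m_b(y))^2$. Part (2) now follows from Lemma~\ref{lem:last} and part (1). When $b=N$ we have $H_n\equiv1$ and $\mathcal R=0$, so no condition on $|x-y|$ is needed.

For part (3), the equality in \eqref{condcov} holds for $m^\psi$, with $H_n$ replaced by its version with terminal weight $\psi$. That version lies between $0$ and $H_n$. The conditional covariance is thus nonnegative and at most its value for $\psi=1$. By \eqref{first}, the latter has expectation $\sum_{n=a+1}^bq_{2n}(x-y)V_{N-n}\lesssim b/|x-y|^2$. \qed

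\subsection{Proof of Proposition~\ref{prop:factor}}

Apply \eqref{last} to the interval $(n_k,n_{k-1}]$, with $y=x$. Multiplying the first identity by $m_{n_{k-1}}(x)$ and subtracting it from the second,
\[
D_k(x)=\sum_{n,z}\zeta_x(n,z)\bigl(H_n(z)-m_{n_{k-1}}(x)\bigr).
\]
By Lemma~\ref{lem:last} and \eqref{Vv},
\[
\EE[D_k(x)^2]=\EE[\mathcal R]\lesssim\e^{\delta_k}V_{n_{k-1}}\lesssim\e^{-v_k}.
\]
By independence, $\|m_{n_k}\|_2=\|W_k\|_2\|m_{n_{k-1}}\|_2+O(\e^{-v_k/2})$. This means $\|W_k\|_2=\e^{\delta_k/2}+O(\e^{-v_k})$. For large $k$ we have $\e^{-v_k}\lesssim\delta_k^2$, and so $\Var[W_k]=\delta_k+O(\delta_k^2)$.

We check the hypotheses of \eqref{hyper} for $k$ beyond a constant. By \eqref{Vv}, $\sigma^2=V_0\le V_{n_{k-1}}\lesssim\e^{-v_k}$. So $\beta$ is small and $\vt(n_{k-1},\beta)\le0$. By \eqref{first},
\[
k^{-3/4}\asymp\Var[W_k]\lesssim\e^{-v_k}\log\Bigl(1+\frac{n_{k-1}}{n_k+1}\Bigr).
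\]
Hence $n_{k-1}/(n_k+1)$ is large, and $L:=n_{k-1}-n_k\ge n_k\vee L_0$. This completes the proof of \eqref{factor}.

Finally, let $d:=|x-y|^2$ and $C_k:=\Cov[W_k(x),W_k(y)]$, which is given by \eqref{first}. By \eqref{smooth}, $0\le q_{2n}(0)-q_{2n}(x-y)\lesssim d/n^2$. If $n_k\ge d$, this gives
\[
0\le\Var[W_k]-C_k\lesssim V_{n_{k-1}}\frac d{n_k+1}\lesssim\e^{-v_k},\qquad\text{so}\quad C_k=\delta_k+O(\delta_k^2).
\]
If $n_{k-1}\le d$, then $0\le C_k\lesssim V_{n_{k-1}}n_{k-1}/d\lesssim\e^{-v_k}$. At most one index $k$ satisfies neither condition, and it contributes $O(1)$. By \eqref{summable}, the sum in \eqref{covsum} equals $\sum_{k:\,n_k\ge d}\delta_k+O(1)$, which is $v(N\wedge(a\vee d))+O(1)$. \qed

\end{document}
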